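\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gsm}{g_{ds}^{\mathrm{sm}}}
\newcommand{\gtop}{g_{ds}^{\mathrm{top}}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[The smooth doubly slice genus]{A lower bound for the smooth doubly slice genus from spin structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The doubly slice genus of a knot can be measured with smooth or with locally flat unknotted surfaces in the 4-sphere. We bound the smooth version from below by applying the $10/8$ theorem to the spin structures on a branched cover of the knot. We deduce that for all integers $0\le M\le N$ there is a ribbon knot with topological doubly slice genus $M$ and smooth doubly slice genus $N$. In particular, the smooth doubly slice genus is unbounded among knots that are both smoothly slice and topologically doubly slice, where J.~Meier had shown that it can be nonzero.
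\end{abstract}

\maketitle

\section{Introduction}

Manifolds are compact and oriented, and everything is smooth unless we say otherwise. Call a closed connected surface in $S^4$ \emph{unknotted} when it is the boundary of an embedded handlebody. Following Livingston and Meier \cite{LM}, let $\gsm(K)$ be the least genus of an unknotted surface that meets the equator $S^3$ transversely in the knot $K$. Allowing locally flat surfaces and handlebodies gives $\gtop(K)$. These are the smooth and topological \emph{doubly slice genera}, and $K$ is \emph{doubly slice} in a category if the corresponding genus is zero. If $g_4^{\mathrm{sm}}$ denotes the smooth slice genus, then
\begin{equation}\label{eq:obvious}
\gsm(K)\ \ge\ \max\{2g_4^{\mathrm{sm}}(K),\ \gtop(K)\}.
\end{equation}

The two doubly slice genera can be far apart simply because $g_4^{\mathrm{sm}}$ is large, as happens for many knots with Alexander polynomial one. The problem particular to double slicing is whether they can be far apart for a smoothly slice knot. Meier \cite{Meier} found knots for which the right side of \eqref{eq:obvious} is zero and the left side is at least one. We will show that the left side can be any nonnegative integer when the right side is zero.

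For a closed connected $3$-manifold $Y$ with a spin structure $\s$, define the \emph{spin defect}
\[
m(Y,\s):=\max\{5\sigma(X)-4b_2(X)\mid X\text{ is a spin $4$-manifold with }\partial X=(Y,\s)\}.
\]
The maximum exists because of the $10/8$ theorem. For $\Z/2$-homology spheres this is four times an invariant of Bohr and Lee \cite{BL}. Write $\Sigma_q(K)$ for the $q$-fold cyclic branched cover of $K$.

\begin{theorem}\label{thm:main}
Let $K$ be a knot with $\gsm(K)=g$, and let $q$ be an odd prime. There are a spin structure $\s$ on $\Sigma_q(K)$ and subspaces $A_1,A_2\subset H^1(\Sigma_q(K);\F_2)$, with $A_1\cap A_2=0$, such that
\[
\codim(A_1\oplus A_2)\le (q-1)g
\qquad\text{and}\qquad
m(\Sigma_q(K),\s+x)\le 18(q-1)g\quad\text{for all }x\in A_1\cup A_2.
\]
\end{theorem}

Our examples are built as follows. Present the square knot $R_0$ by joining the two components of an unlink with one band, and let $\eta$ be a small circle around that band. Put two full twists in the band, by $(-1/2)$-surgery on a parallel copy of $\eta$, to get a knot $R_1$. Let $R_i(J)$ be the result of tying the band of $R_i$ into a knot $J$. That is, $R_i(J)$ is the untwisted satellite with pattern $R_i\subset S^3\setminus\eta$ and companion $J$. For $0\le M\le N$ set
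\[
K(M,N;J):=\big(\#^{M}R_1(J)\big)\,\#\,\big(\#^{N-M}R_0(J)\big).
\]

\begin{theorem}\label{thm:examples}
For all integers $0\le M\le N$ there is a ribbon knot $K$ with
\[
\gtop(K)=M\qquad\text{and}\qquad \gsm(K)=N.
\]
One can take $K=K(M,N;J)$, for a knot $J$ with Alexander polynomial one that depends only on $N$.
\end{theorem}

The new part is the smooth lower bound. The other three inequalities come from the following known results, in which $\sigma_\omega$ is the Levine--Tristram signature.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(Orson--Powell \cite[Theorem 1.1]{OP})} For every $\omega\in S^1\setminus\{1\}$, including roots of the Alexander polynomial, $\gtop(K)\ge|\sigma_\omega(K)|$.
\item \textup{(McDonald \cite[Theorem 3.2]{McD})} If $K$ bounds a ribbon surface in $D^4$ with $b$ saddles, then $\gsm(K)\le b$.
\item \textup{(Meier \cite[\S3.2]{Meier}, using \cite{FQ})} A knot with Alexander polynomial one is topologically doubly slice. If $R$ and $J$ are topologically doubly slice, then so is the satellite $R(J)$ formed along any unknot in $S^3\setminus R$.
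\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
In Section \ref{sec:defects} we define an integer $m(J)$, which is a spin defect of the $0$-surgery on $J$. Proposition \ref{prop:estimate} provides an absolute constant $C$ such that
\begin{equation}\label{eq:estimate}
\big(N-\gsm(K(M,N;J))\big)\cdot m(J)\le CN\qquad\text{whenever }m(J)\ge0.
\end{equation}
By Proposition \ref{prop:companions} we may choose $J$ with $\Delta_J=1$ and $m(J)>CN$. Put $K=K(M,N;J)$. Then \eqref{eq:estimate} gives $\gsm(K)\ge N$.

Each $R_i(J)$ bounds a ribbon disc with one saddle. Hence $K$ is ribbon, and $\gsm(K)\le N$ by Theorem \ref{thm:known}(2). Parts (2) and (3) of that theorem give $\gtop(R_1(J))\le1$ and $\gtop(R_0(J))=0$, so $\gtop(K)\le M$ by subadditivity. Finally, Lemma \ref{lem:patterns} shows that $\sigma_\omega(K)=M$ for $\omega=e^{\pi i/3}$, so $\gtop(K)\ge M$ by part (1).
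\end{proof}

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item For every $\varepsilon>0$ there is a topologically doubly slice ribbon knot $K$ such that $(1-\varepsilon)N\le\gsm(\#^NK)\le N$ for all $N$.
\item For every $N$ there is a rational homology $3$-sphere that embeds locally flatly in $S^4$ and bounds a smooth spin rational homology ball, but embeds smoothly in no closed simply connected spin $4$-manifold with $b_2<4N$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $K=R_0(J)$ with $\Delta_J=1$ and $m(J)>C/\varepsilon$, and apply \eqref{eq:estimate} and Theorem \ref{thm:known}. For (2), take $\Sigma_3(K(0,N;J))$ with $\Delta_J=1$ and $m(J)>CN$. The embedding and the rational ball are obtained from the triple covers branched over a topologically unknotted sphere and over a ribbon disc. The latter cover is spin because its degree is odd, as in Lemma \ref{lem:cover}. Proposition \ref{prop:estimate} excludes the smooth embeddings.
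\end{proof}

\subsection*{Connections to previous work}

The strategy comes from Orson and Powell \cite{OP}. At a root of the Alexander polynomial, the genus of a single slice surface does not bound the signature. They recover a bound by turning the unknotted surface into a closed $4$-manifold, cutting it along a $3$-manifold determined by the knot, and comparing the two halves in the Mayer--Vietoris sequence. We make this comparison at a root in characteristic two. There the cohomology classes that extend over either half act as changes of spin structure, which a smooth obstruction can detect. In our examples the factor $t^2-t+1$ is used twice: its complex roots control $\gtop$, and its roots in $\F_4$ control $\gsm$.

Characters on branched covers were used to obstruct double sliceness by Gilmer and Livingston \cite{GL}. Chen \cite{Chen} used them to find ribbon knots of large doubly slice genus. Recently S.-G.~Kim and T.~Kim \cite{KK} gave examples to which neither Chen's bound nor that of \cite{OP} applies. All these are signature obstructions, and they vanish on topologically doubly slice knots.

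The closest result is Meier's \cite{Meier}, and the shape of our examples is his: a doubly slice pattern with a companion of Alexander polynomial one. His obstruction uses Heegaard Floer correction terms of boundaries of rational balls. Once the surface has positive genus the two halves may be indefinite, and that argument no longer applies. To our knowledge, no smoothly slice knot was previously known to satisfy $\gsm-\gtop\ge2$.

Spin structures and the $10/8$ theorem have been applied to embeddings of $3$-manifolds by Donald \cite{Donald} and by Aceto, Golla and Larson \cite{AGL}. Donald and Vafaee \cite{DV} obstructed sliceness, including that of a topologically slice knot, by building spin fillings of the $0$-surgery from blow-ups. Lemma \ref{lem:twists} is a version of their construction. We need the $10/8$ inequality to fail by an arbitrarily large margin, and for this we prove that one twist of linking number one converts any knot with Arf invariant zero into a knot with Alexander polynomial one (Theorem \ref{thm:twist}).

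Our bound requires $2$-torsion in the homology of a branched cover of $K$. It says nothing when $K$ itself is a smoothly slice knot with Alexander polynomial one.

\subsection*{Outline}

Section \ref{sec:defects} estimates spin defects under satellite operations and twisting. Section \ref{sec:bound} contains the proof of Theorem \ref{thm:main}. The companions $J$ are constructed in Section \ref{sec:twist}, and the knots $K(M,N;J)$ are analysed in Section \ref{sec:examples}.

\section{Spin defects}\label{sec:defects}

For a $4$-manifold $X$ put $f(X):=5\sigma(X)-4b_2(X)$. Note that $f(X)\ge-9b_2(X)$. The following is our only input from gauge theory.

\begin{theorem}[Donaldson \cite{Donaldson}, Furuta \cite{Furuta}]\label{thm:108}
A closed spin $4$-manifold $X$ has $f(X)\le0$.
\end{theorem}

Indeed, Furuta proves $b_2\ge\frac54|\sigma|+2$ when the intersection form is indefinite, and Donaldson's theorem forces an even definite form to have rank zero. Neither result restricts the fundamental group.

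\begin{lemma}\label{lem:upper}
The spin defect $m(Y,\s)$ is a well-defined integer. If $(Y,\s)$ bounds a spin $4$-manifold $W$, then $m(Y,\s)\le 9b_2(W)+4b_1(Y)$. Moreover
\[
m(Y\#Y',\s\#\s')\ge m(Y,\s)+m(Y',\s').
\]
\end{lemma}

\begin{proof}
Some such $W$ exists, since $\Omega_3^{\mathrm{Spin}}=0$. Let $X$ be any spin filling of $(Y,\s)$. The Mayer--Vietoris sequence gives $b_2(X\cup_Y-W)\le b_2(X)+b_2(W)+b_1(Y)$. By Theorem \ref{thm:108} and Novikov additivity,
\[
0\ge f(X\cup_Y-W)\ge f(X)+f(-W)-4b_1(Y)\ge f(X)-9b_2(W)-4b_1(Y).
\]
This proves the first two claims. The last holds because $f$ is additive under boundary connected sum.
\end{proof}

\begin{example}\label{ex:spin}
The exterior $E_J$ of a knot $J$ has two spin structures. We call the restriction of the spin structure of $S^3$ \emph{standard}, and the other one \emph{twisted}. They differ by the mod $2$ linking number with $J$. The twisted one is characterised by not extending across a meridional disc of $J$.

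Attach a $4$-dimensional $2$-handle along a curve $c\subset E_J$ with framing $n$. The standard structure extends over it exactly when $n$ is even. So the twisted structure extends exactly when
\begin{equation}\label{eq:parity}
n\equiv\lk(c,J)\pmod 2.
\end{equation}
The curve of slope $n$ on $\partial E_J$ links $J$ exactly $n$ times, and the torus gives it framing $n$. Hence the twisted structure extends, uniquely, over every integral surgery $S^3_n(J)$. We denote the extension by $\s_{\mathrm{tw}}$. The standard structure extends over $S^3_0(J)$, and further over the trace of the $0$-surgery, which has $f=-4$.
\end{example}

\begin{definition}
For a knot $J$, set $m(J):=m(S^3_0(J),\s_{\mathrm{tw}})$.
\end{definition}

Let $\eta_1,\dots,\eta_r$ be disjoint framed curves in a closed connected $3$-manifold $Y_0$. To \emph{infect} $Y_0$ by $J$, replace each tubular neighbourhood $\nu\eta_j$ by a copy of $E_J$, carrying its orientation from $S^3$. The longitude of $J$ is glued to a meridian of $\eta_j$, and the meridian of $J$ to the framing curve. If $Y$ is the result, the Mayer--Vietoris sequence gives an isomorphism $H_1(Y)\cong H_1(Y_0)$ that takes the meridian in the $j$th copy of $E_J$ to $\pm[\eta_j]$. The gluing in the next proof is the usual one for infections; see for example \cite{CHL}.

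\begin{lemma}\label{lem:infection}
Let $Y$ be obtained in this way, and let $\s$ be a spin structure on $Y$ that is twisted on exactly $k$ of the $r$ copies of $E_J$. Then there is a spin structure $\s_0$ on $Y_0$ such that
\[
m(Y,\s)\ge m(Y_0,\s_0)+k\cdot m(J)-8r.
\]
\end{lemma}

\begin{proof}
The restriction of $\s$ to the $j$th copy of $E_J$ extends to a spin structure $\s_j$ on $S^3_0(J)=E_J\cup T_j$, where $T_j$ is the surgery solid torus. The gluing map of the infection extends to an orientation-reversing diffeomorphism $T_j\to\nu\eta_j$. Transport $\s_j|_{T_j}$ by this map, and use $\s$ outside the $\nu\eta_j$, to define $\s_0$.

Choose a spin filling $X_0$ of $(Y_0,\s_0)$ with $f(X_0)=m(Y_0,\s_0)$. For $j\ge1$ choose a spin filling $X_j$ of $(S^3_0(J),\s_j)$, with $f(X_j)=m(J)$ in the twisted case and $f(X_j)=-4$ in the standard case. Glue each $X_j$ to $X_0$ along $T_j\cong\nu\eta_j$. The result is a spin manifold $X$ with boundary $Y$. Its boundary spin structure agrees with $\s$ on each copy of $E_J$ and on their complement. Every gluing torus separates $Y$, so this structure is $\s$.

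The Mayer--Vietoris sequence gives $b_2(X)\le r+\sum_{j\ge0}b_2(X_j)$. To find the signature, let $X'\subset X$ be the union of boundary collars of $X_0,\dots,X_r$. Each map $H_1(T_j)\to H_1(S^3_0(J))$ is injective, so $H_2(X')$ is generated by classes from $Y_0$ and the copies of $S^3_0(J)$. These lie in $\partial X'$, so $\sigma(X')=0$. Novikov additivity now gives $\sigma(X)=\sum_{j\ge0}\sigma(X_j)$. Therefore
\[
f(X)\ge m(Y_0,\s_0)+k\cdot m(J)-4(r-k)-4r.\qedhere
\]
\end{proof}

\begin{definition}
Let $c\subset S^3\setminus J$ be an unknot with $|\lk(c,J)|=\ell$. The image of $J$ in the $3$-sphere produced by $(-1)$-surgery on $c$ is said to be obtained from $J$ by a \emph{twist of linking number $\ell$}.
\end{definition}

\begin{lemma}\label{lem:twists}
Suppose that $J$ is obtained from the unknot by a twist of odd linking number $a$, followed by a twist of linking number one. Then $m(J)\ge a^2-26$.
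\end{lemma}

\begin{proof}
Suppose a twist along $c$, of odd linking number $\ell$, takes a knot $J'$ to $J''$. A $(-1)$-framed $2$-handle along $c$ gives a cobordism from $S^3_n(J')$ to $S^3_{n+\ell^2}(J'')$. By \eqref{eq:parity}, $\s_{\mathrm{tw}}$ extends over this cobordism. Nothing changes near a meridian of the knot, so the structure on the far end is again $\s_{\mathrm{tw}}$.

Apply this to the two given twists and then to a twist along a meridian of $J$, which does not change $J$. Let $O$ be the unknot and $p=a^2+2$. We obtain a spin cobordism with three $2$-handles from the lens space $S^3_{-p}(O)$ to $(S^3_0(J),\s_{\mathrm{tw}})$.

As $p$ is odd, this lens space has only one spin structure. It bounds the linear plumbing of $p-1$ spheres of square $+2$, which is spin and positive definite. Adding the three handles gives a spin filling $X$ of $(S^3_0(J),\s_{\mathrm{tw}})$ with $b_2(X)=a^2+4$ and $\sigma(X)\ge(a^2+1)-3$. Thus $f(X)\ge a^2-26$.
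\end{proof}

\section{A lower bound on $\gsm$}\label{sec:bound}

\begin{lemma}\label{lem:cover}
If $\gsm(K)=g$ and $q$ is odd, then $\Sigma_q(K)$ embeds in a closed simply connected spin $4$-manifold $Z$ with $b_2(Z)=2(q-1)g$.
\end{lemma}

\begin{proof}
Let $S$ be an unknotted surface of genus $g$ with $S\cap S^3=K$, and let $Z$ be the $q$-fold cyclic cover of $S^4$ branched along $S$. The preimage of $S^3$ is $\Sigma_q(K)$. The group $\pi_1(S^4\setminus S)$ is infinite cyclic and generated by a meridian, so $Z$ is simply connected. The value of $b_2(Z)$ follows from $\chi(Z)=2q-(q-1)(2-2g)$.

Pull back the spin structure of $S^4$ to the complement of the branch set. The bounding spin structure on a circle pulls back to the bounding one under a cover of odd degree. So the pulled-back structure extends across the normal discs of the branch set, and hence over $Z$.
\end{proof}

The next lemma is the counterpart of the Mayer--Vietoris argument in \cite[\S3]{OP}.

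\begin{lemma}\label{lem:MV}
Let $Y$ be a rational homology $3$-sphere embedded in a closed simply connected spin $4$-manifold $Z$. There are a spin structure $\s$ on $Y$ and subspaces $A_1,A_2\subset H^1(Y;\F_2)$, with $A_1\cap A_2=0$, such that
\[
\codim(A_1\oplus A_2)\le\tfrac12b_2(Z)\qquad\text{and}\qquad m(Y,\s+x)\le9b_2(Z)\quad\text{for all }x\in A_1\cup A_2.
\]
\end{lemma}

\begin{proof}
Since $Z$ is simply connected, $Y$ separates it into two pieces $W_1$ and $W_2$. Orient each piece so that its boundary is $Y$. Let $\s$ be the restriction of the spin structure of $Z$, and let $A_i$ be the image of $H^1(W_i;\F_2)$ in $H^1(Y;\F_2)$. With $\F_2$ coefficients there is an exact sequence
\[
0=H^1(Z)\to H^1(W_1)\oplus H^1(W_2)\to H^1(Y)\xrightarrow{\ d\ }H^2(Z).
\]
Thus $A_1\cap A_2=0$, and the codimension of $A_1\oplus A_2$ is the rank of $d$.

The map $d$ is induced by the collapse of $Z$ onto the suspension of $Y$, so all cup products of classes in its image vanish. The cup product pairing on $H^2(Z;\F_2)\cong\F_2^{b_2(Z)}$ is nonsingular. Hence $d$ has rank at most $\frac12b_2(Z)$.

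If $x\in A_i$, then $\s+x$ extends over $W_i$. As $H_2(Y;\Q)=0$, we have $b_2(W_i)\le b_2(Z)$. Lemma \ref{lem:upper} gives $m(Y,\s+x)\le9b_2(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $q$ prime, $\Sigma_q(K)$ is a rational homology sphere. Apply Lemma \ref{lem:MV} to the embedding from Lemma \ref{lem:cover}.
\end{proof}

\section{Companions with Alexander polynomial one}\label{sec:twist}

The aim of this section is the following result.

\begin{theorem}\label{thm:twist}
Every knot with Arf invariant zero can be converted into a knot with Alexander polynomial one by a single twist of linking number one.
\end{theorem}

We first describe a family of Seifert matrices that such a twist can produce. By a Seifert matrix of a knot we mean the matrix of an actual Seifert surface, of any genus.

\begin{lemma}\label{lem:seifert}
Let $V$ be an $n\times n$ Seifert matrix of a knot $J_0$, let $U$ be an $n'\times n'$ Seifert matrix of the unknot, and let $L$ be any $n\times n'$ integer matrix. Some knot obtained from $J_0$ by a twist of linking number one has Seifert matrix
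\[
\begin{pmatrix}V&L\\L^T&U\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Take disjoint Seifert surfaces $F$ and $F'$ in disc-band form, with matrices $V$ and $U$, where $\partial F=J_0$ and $c:=\partial F'$ is unknotted. Pass bands of $F'$ through bands of $F$ until the linking matrix between the two bases is $L$. Neither surface, taken by itself, changes its isotopy class.

Let $\nu c$ be a thin tubular neighbourhood of $c$, and let $F''$ be the part of $F'$ outside its interior. Then $\lambda:=\partial F''$ is a longitude of $c$. Join $J_0$ to $\lambda$ by a band $\beta$ that respects orientations and is otherwise disjoint from $F\cup F'\cup\nu c$. The surface $\widehat F=F\cup\beta\cup F''$ has the displayed Seifert matrix.

Perform $(-1)$-surgery on $c$, replacing $\nu c$ by a solid torus $T$. Let $J$ be the knot $\partial\widehat F$ in the new $3$-sphere. Curves on $F$ and $F''$ miss $F'$ after a small push, so they have linking number zero with $c$. The surgery therefore leaves the Seifert matrix of $\widehat F$ unchanged.

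It remains to relate $J$ to $J_0$. The longitude $\lambda$ meets the boundary of a meridional disc $D$ of $T$ once, and we may take $D$ disjoint from the foot of $\beta$. A Dehn twist of the appropriate sign along $\partial D$ carries $\lambda$ to a meridian $\mu$ of $c$. The curves $\lambda$ and $\mu$ differ only in a ball $D\times I\subset T$, where they are boundary-parallel arcs with the same endpoints. So in the new $3$-sphere $J$ is isotopic to the band sum $J_1$ of $J_0$ and $\mu$ along $\beta$.

Now regard $J_1$ as a knot in the original $3$-sphere. There $\mu$ bounds a meridional disc of $\nu c$, and shrinking this disc and $\beta$ shows that $J_1$ is isotopic to $J_0$. Also $\lk(J_1,c)=\lk(J_0,c)\pm1=\pm1$. Thus $J$ is obtained from a copy of $J_0$ by a twist of linking number one.
\end{proof}

We now choose $U$ and $L$. Let $\Lambda=\Z[t^{\pm1}]$, $u=t^{1/2}$ and $z=u-u^{-1}$. Then $z^2=t^{-1}(t-1)^2$. For a square integer matrix $P$ write
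\[
[P]:=uP-u^{-1}P^T.
\]
A knot with Seifert matrix $V$ has symmetrised Alexander polynomial $\det[V]$. Let $B^*$ denote the transpose of $B$ with $u$ replaced by $u^{-1}$. Let $\mathcal S_n$ be the additive group of $n\times n$ matrices $B$ with entries in $u\Lambda$ and $B^*=-B$. Since $u\Lambda$ is free over $\Z[z^2]$ with basis $u,u^{-1}$, each element of $\mathcal S_n$ is a finite sum $\sum_{k\ge0}z^{2k}[P_k]$ with the $P_k$ integer matrices.

\begin{lemma}\label{lem:realise}
Every $B\in\mathcal S_n$ can be written as $L[U]^{-1}L^T$, where $U$ is a Seifert matrix of the unknot and $L$ is an integer matrix.
\end{lemma}

\begin{proof}
Call a matrix of this form realisable. A sum of two realisable matrices is realisable, using $U_1\oplus U_2$ and $(L_1\ L_2)$.

The standard genus $n$ surface for the unknot has matrix $U_0=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$, and $[U_0]^{-1}=-[U_0]$. Taking $L=(-P\ \ I)$ gives $L[U_0]^{-1}L^T=[P]$. So $[P]$ is realisable for every integer matrix $P$.

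It now suffices to show that if $B=L[U]^{-1}L^T$ is realisable, then so is $-z^2B$. Consider
\[
U'=\begin{pmatrix}0&I&0\\0&0&L\\0&L^T&U\end{pmatrix},
\qquad
[U']=\begin{pmatrix}0&uI&0\\-u^{-1}I&0&zL\\0&zL^T&[U]\end{pmatrix}.
\]
The matrix $U'$ is again a Seifert matrix of the unknot. Indeed, it is obtained by adding $n$ tubes on one side of the surface for $U$, along arcs that link the old basis curves as prescribed by $L$. The first $n$ basis elements are the meridians of the tubes, and the next $n$ are suitable longitudes. The Schur complement of $[U]$ in $[U']$ is
\[
\begin{pmatrix}0&uI\\-u^{-1}I&-z^2B\end{pmatrix},
\qquad\text{with inverse}\qquad
\begin{pmatrix}-z^2B&-uI\\u^{-1}I&0\end{pmatrix}.
\]
So the top left block of $[U']^{-1}$ is $-z^2B$, and we take $L'=(I\ 0\ 0)$.
\end{proof}

\begin{lemma}\label{lem:arf}
Let $V$ be an $n\times n$ Seifert matrix of a knot with Arf invariant zero. There is $B\in\mathcal S_n$ such that $\det([V]-z^2B)=1$.
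\end{lemma}

\begin{proof}
The statement is unaffected by an integral change of basis. As the Arf invariant vanishes, there is a symplectic basis in which the diagonal entries of $V$ are even. Let $V_0=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$, of size $n\times n$. Then $\Omega:=V-V^T=V_0-V_0^T$. The matrix $V-V_0$ is symmetric with even diagonal, so it equals $P+P^T$ for an integer matrix $P$.

For every integer matrix $D$ there is $G\in GL_n(\Lambda)$ with $G\equiv I+(t-1)D$ modulo $(t-1)^2$. To see this, note that the matrices $D$ with this property form an additive group. This group contains every matrix unit $E_{ij}$, because $I+(t-1)E_{ij}$ has determinant $1$ or $t$.

Choose such a $G$ for $D=P\Omega^{-1}$, and set $Q=G[V_0]G^*\in\mathcal S_n$. Since $\det G=\pm t^k$ for some $k$, we have $\det Q=1$. Now $[V_0]\equiv u\Omega$ modulo $t-1$. Modulo $(t-1)^2$ we have $G^*\equiv I-(t-1)D^T$ and $u(t-1)\equiv z$, and therefore
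\[
Q\equiv[V_0]+u(t-1)(D\Omega-\Omega D^T)\equiv[V_0]+z(P+P^T)=[V].
\]
Hence $B:=z^{-2}([V]-Q)$ lies in $\mathcal S_n$ and has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $V$ be a Seifert matrix of the given knot. Choose $B$ by Lemma \ref{lem:arf}, and write $B=L[U]^{-1}L^T$ by Lemma \ref{lem:realise}. The knot provided by Lemma \ref{lem:seifert} has Alexander polynomial
\[
\det\begin{pmatrix}[V]&zL\\zL^T&[U]\end{pmatrix}=\det[U]\cdot\det([V]-z^2B)=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:companions}
For each positive integer $a\equiv\pm1\pmod 8$ there is a knot $J$ with $\Delta_J=1$ and $m(J)\ge a^2-26$.
\end{proposition}

\begin{proof}
The torus knot $T_{a,a+1}$ is obtained from the unknot $T_{a,1}$ by a twist of linking number $a$ along the braid axis. Its determinant is $a\equiv\pm1\pmod 8$, so its Arf invariant is zero \cite[Chapter 10]{Lickorish}. Apply Theorem \ref{thm:twist} to it, and then Lemma \ref{lem:twists}.
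\end{proof}

\section{Examples of ribbon knots}\label{sec:examples}

We finish by proving the two facts about $K(M,N;J)$ that were used in the introduction. The circle $\eta$ has linking number zero with $R_0$ and $R_1$, so it has three lifts to each triple branched cover.

\begin{lemma}\label{lem:patterns}
Let $i\in\{0,1\}$ and let $\omega=e^{\pi\sqrt{-1}/3}$.
\begin{enumerate}
\item The lifts of $\eta$ span a $2$-dimensional subspace of $H_1(\Sigma_3(R_i);\F_2)$.
\item For every knot $J$ we have $\sigma_\omega(R_i(J))=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Alexander module of the square knot is $\mathcal A=(\Lambda/(t^2-t+1))^2$. Killing $\eta$ in the knot group identifies the meridians of the two edges of the band, and gives the group of the ribbon disc. That group is generated by two meridians, one for each minimum, so its Alexander module $\mathcal A/\Lambda\eta$ is cyclic.

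Let $\Lambda\to\Bbbk$ be a homomorphism to a field that sends $t$ to a root of $t^2-t+1$. Then $\mathcal A\otimes_\Lambda\Bbbk$ has dimension two, while its quotient by $\eta$ has dimension at most one. So
\begin{equation}\label{eq:nonzero}
\eta\ne0\quad\text{in }\mathcal A\otimes_\Lambda\Bbbk.
\end{equation}

For (1), take $\Bbbk=\F_2[t]/(t^2+t+1)=\F_4$. Then $\mathcal A\otimes_\Lambda\Bbbk=H_1(\Sigma_3(R_0);\F_2)$, and the lifts of $\eta$ represent $\eta,t\eta,t^2\eta$. By \eqref{eq:nonzero} they span a line over $\F_4$, which has dimension two over $\F_2$. The manifold $\Sigma_3(R_1)$ is obtained from $\Sigma_3(R_0)$ by surgery on the three lifts of a parallel copy of $\eta$. The surgery slopes are lifts of the slope $-1/2$, so they agree with the meridians modulo $2$. Hence the surgery changes neither the first homology with $\F_2$ coefficients nor the classes of the lifts of $\eta$.

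For (2), a satellite operation of winding number zero preserves a Seifert matrix, so we may ignore $J$. The square knot is the sum of a trefoil and its mirror image, so $\sigma_\omega(R_0)=0$. Choose a Seifert surface for $R_0$ disjoint from $\eta$, with matrix $V$. Let $v$ be the column vector of linking numbers of the basis curves with $\eta$. Then $R_1$ has Seifert matrix $V+2vv^T$. As $2-\omega-\overline\omega=1$, the signatures of $R_0$ and $R_1$ at $\omega$ are those of
\[
H=(1-\omega)V+(1-\overline\omega)V^T\qquad\text{and}\qquad H'=H+2vv^T.
\]

Take $\Bbbk=\C$ with $t\mapsto\omega$. Depending on conventions, $\mathcal A\otimes_\Lambda\C$ is the cokernel of $H$ or of $\overline H$, and a lift of $\eta$ is represented by the real vector $v$. In either case \eqref{eq:nonzero} shows that $v$ is not in the image of $H$. Since $H$ is hermitian, there is $w\in\ker H$ with $v^Tw\neq0$. The decomposition $\C w\oplus\ker v^T$ is orthogonal for both $H$ and $H'$. The forms agree on the second summand. On the first, $H$ vanishes and $H'$ is positive. Thus $\sigma_\omega(R_1)=\sigma_\omega(R_0)+1=1$.
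\end{proof}

\begin{proposition}\label{prop:estimate}
There is a constant $C>0$ with the following property. Let $K=K(M,N;J)$ with $m(J)\ge0$. If $\Sigma_3(K)$ embeds in a closed simply connected spin $4$-manifold $Z$, then
\[
\big\lceil N-\tfrac14b_2(Z)\big\rceil\cdot m(J)\le CN.
\]
In particular $(N-\gsm(K))\cdot m(J)\le CN$.
\end{proposition}

\begin{proof}
Choose $C_0\ge0$ such that each of the finitely many spin structures on $\Sigma_3(R_0)$ and $\Sigma_3(R_1)$ has spin defect at least $-C_0$. Set $C=C_0+60$. Write $b=b_2(Z)$. We may assume $b<4N$, since otherwise there is nothing to prove.

The manifold $Y=\Sigma_3(K)$ is obtained from
\[
Y_0=\big(\#^M\Sigma_3(R_1)\big)\,\#\,\big(\#^{N-M}\Sigma_3(R_0)\big)
\]
by infection by $J$ along the $3N$ lifts of the copies of $\eta$. By Lemma \ref{lem:upper}, every spin structure on $Y_0$ has spin defect at least $-C_0N$. Let
\[
e\colon H^1(Y;\F_2)\to\F_2^{3N}
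\]
be evaluation on the meridians of $J$ in the $3N$ copies of $E_J$. By Lemma \ref{lem:patterns}(1), these meridians span a subspace of $H_1(Y;\F_2)$ of dimension $2N$. So $e$ has rank $2N$.

Take $\s$, $A_1$ and $A_2$ from Lemma \ref{lem:MV}. Then
\[
\dim e(A_1)+\dim e(A_2)\ge\dim e(A_1\oplus A_2)\ge2N-b/2.
\]
After relabelling, $d:=\dim e(A_1)$ is at least $\lceil N-b/4\rceil$.

Let $\tau\in\F_2^{3N}$ have $j$th coordinate $1$ exactly when $\s$ is twisted on the $j$th copy of $E_J$. The corresponding vector for $\s+x$ is $\tau+e(x)$. The subspace $e(A_1)$ projects isomorphically onto some set of $d$ coordinates. So there is $x\in A_1$ for which $\s+x$ is twisted on at least $d$ copies of $E_J$. Lemmas \ref{lem:infection} and \ref{lem:MV} now give
\[
-C_0N+d\cdot m(J)-24N\ \le\ m(Y,\s+x)\ \le\ 9b\ \le\ 36N.
\]
Hence $d\cdot m(J)\le CN$, which proves the first claim. For the second, Lemma \ref{lem:cover} provides such a $Z$ with $b=4\gsm(K)$.
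\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} P.~Aceto, M.~Golla and K.~Larson, \emph{Embedding 3-manifolds in spin 4-manifolds}, J. Topol. 10 (2017).

\bibitem{BL} C.~Bohr and R.~Lee, \emph{Homology cobordism and classical knot invariants}, Comment. Math. Helv. 77 (2002).

\bibitem{Chen} W.~Chen, \emph{A lower bound for the double slice genus}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1801.04030.

\bibitem{CHL} T.~Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. 13 (2009).

\bibitem{Donald} A.~Donald, \emph{Embedding Seifert manifolds in $S^4$}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{DV} A.~Donald and F.~Vafaee, \emph{A slicing obstruction from the $10/8$ theorem}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{Donaldson} S.~K.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987).

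\bibitem{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Furuta} M.~Furuta, \emph{Monopole equation and the $11/8$-conjecture}, Math. Res. Lett. 8 (2001).

\bibitem{GL} P.~Gilmer and C.~Livingston, \emph{On embedding 3-manifolds in 4-space}, Topology 22 (1983).

\bibitem{KK} S.-G.~Kim and T.~Kim, \emph{Doubly slicing knots and embedding 3-manifolds in 4-manifolds}, arXiv:2602.04334.

\bibitem{Lickorish} W.~B.~R.~Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem{LM} C.~Livingston and J.~Meier, \emph{Doubly slice knots with low crossing number}, New York J. Math. 21 (2015); arXiv:1504.03368.

\bibitem{McD} C.~McDonald, \emph{Band number and the double slice genus}, New York J. Math. 25 (2019).

\bibitem{Meier} J.~Meier, \emph{Distinguishing topologically and smoothly doubly slice knots}, J. Topol. 8 (2015); arXiv:1401.1161.

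\bibitem{OP} P.~Orson and M.~Powell, \emph{A lower bound for the doubly slice genus from signatures}, New York J. Math. 27 (2021); arXiv:2008.04138.

\end{thebibliography}

\end{document}
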